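\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cnst}[thm]{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bfa}{{\bf a}}
\newcommand{\RS}{\mathrm{RS}_{n,k}(\alpha_1,\ldots,\alpha_n)}
\newcommand{\Share}{\mathtt{Share}}
\newcommand{\Recon}{\mathtt{Recon}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Fully Anonymous Secret-Sharing Without a Gap\\ via Reed--Solomon Codes}
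\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A secret-sharing scheme is fully anonymous if the shares of every unauthorized set are uniform and independent, and every authorized set can recover the secret from its shares without knowing who holds them. Con showed that Reed--Solomon codes can withstand a permutation followed by $n-2k+1$ insertions and deletions, and deduced a perfect fully anonymous scheme in which $k-1$ shares are uniform and $2k-1$ shares reconstruct. Whether the gap can be closed was left open.

We close it for all $k$ and $n$. Take an $[n,k]$ Reed--Solomon code over $\F_{q^k}$ with evaluation points in $\Fq$, and split it into two classes according to the parity of the $\Fq$-rank of a codeword. We prove that each class supports a $(k-1)$-wise uniform distribution, and that the class can be recovered after a permutation and $n-k$ insertions and deletions. This gives an explicit $k$-out-of-$n$ scheme whose reconstruction algorithm is a single rank computation. We extend it to $\ell$-bit secrets, with shares of $\ell+O(k\log k\log n)$ bits and efficient algorithms.

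We also prove two existence results. For every privacy threshold $t$ and reconstruction threshold $r>t$, shares of $(\ell+O(r\log n))/(r-t)$ bits suffice. For Con's thresholds this is optimal up to a constant factor when $k\ge3$ and $r/n$ is bounded away from $1$. Finally, every monotone access structure has a perfect fully anonymous scheme.
\end{abstract}
\thispagestyle{empty}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Reed--Solomon (RS) codes and threshold secret-sharing are two views of one object. In Shamir's scheme \cite{Sha79}, the dealer picks a polynomial $f$ of degree less than $k$, and participant $i$ receives the codeword symbol $f(\alpha_i)$. Any $k-1$ symbols are uniformly distributed, while any $k$ symbols determine $f$ by interpolation. Interpolation, however, must be told which evaluation point goes with which symbol.

In some applications that information is itself sensitive. Eldridge et al.\ \cite{EBG24} met this difficulty in protocols for detecting unwanted location trackers, and Bishop et al.\ \cite{BGI25} formalized it as \emph{fully anonymous} secret-sharing. In the strongest version, unauthorized shares are exactly uniform and independent, and reconstruction never fails although it receives no identities. The two demands pull against each other. Independent shares may coincide or satisfy any other accidental relation, and the secret has to be recoverable in all of these cases. Bishop et al.\ asked whether such perfect schemes exist for threshold access structures, and for general ones (see the account in \cite[Section~1]{Con25}).

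Con \cite{Con25} related the question to insertion and deletion (insdel) errors. Losing the identities amounts to permuting the codeword, and absent participants amount to deletions. Con proved that suitable RS codes can be decoded from any $2k-1$ unordered symbols, which gives a perfect scheme with a factor of two between privacy and reconstruction. By the half-Singleton bound, no linear code of dimension $k$ can be decoded from fewer symbols. The exact threshold case remained open.

In this work, we answer both questions of Bishop et al.\ affirmatively. The threshold scheme still distributes an RS codeword, but the dealer's polynomial is not uniform and the secret is not one of its values. We take the evaluation points in a subfield $\Fq$. Then any $k$ symbols of a codeword span the same $\Fq$-linear space, whatever their positions and order. The secret is the parity of the dimension of that space. The point to be proved is that this parity can be fixed while every $k-1$ symbols remain exactly uniform.

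\subsection{Setup and Preliminaries}

We write $[n]=\{1,\ldots,n\}$, and logarithms are to base $2$. As in \cite{Con25}, a \emph{distinct-element sequence} is a sequence $I$ of pairwise distinct elements of $[n]$. For a word $c$ of length $n$, we put $c_I=(c_{I_1},c_{I_2},\ldots)$, and we use the same notation for sets of indices. Given $k\le n$ and distinct elements $\alpha_1,\ldots,\alpha_n$ of a field $\F$, the code $\RS$ over $\F$ consists of the words $(f(\alpha_1),\ldots,f(\alpha_n))$ with $f\in\F[X]$ and $\deg f<k$.

\paragraph{Permutations, insertions, and deletions.}
The \emph{$e$-permutation-insdel adversary} of \cite{Con25} rearranges a word arbitrarily and then makes at most $e$ insertions and deletions. It \emph{confuses} two words if it can turn both into the same output. A code is \emph{robust} against the adversary if no two of its codewords can be confused. We need one direction of Con's characterization of robustness.

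\begin{claim}\label{clm:confuse}
If the $(n-k)$-permutation-insdel adversary confuses two words $c,c'$ of length $n$, then $c_I=c'_J$ for some distinct-element sequences $I,J$ of length $k$.
\end{claim}
\begin{proof}
The two rearranged words can be turned into each other by at most $2(n-k)$ insertions and deletions. They have equal length, so at most $n-k$ of these operations are deletions. At least $k$ symbols therefore survive, and they form a common subsequence.
\end{proof}

\paragraph{Anonymous secret-sharing.}
Let $\Delta$ be a nonempty family of subsets of $[n]$ that is closed under taking subsets. A random vector $z\in\Omega^n$ is \emph{$\Delta$-uniform} if $z_Y$ is uniform on $\Omega^Y$ for every $Y\in\Delta$. It is \emph{$t$-wise uniform} if this holds for all sets $Y$ of size at most $t$.

\begin{defi}\label{def:fass}
Let $\cA$ be a family of subsets of $[n]$ that is disjoint from $\Delta$. A \emph{fully anonymous scheme for $(\Delta,\cA)$}, with finite secret set $S$ and finite share domain $\Omega$, consists of a randomized map $\Share\colon S\to\Omega^n$ and a function $\Recon$ such that, for every $s\in S$:
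\begin{enumerate}
\item $\Share(s)$ is $\Delta$-uniform;
\item $\Recon(z_I)=s$ for every possible output $z$ of $\Share(s)$ and every distinct-element sequence $I$ whose elements form a set in $\cA$. The sequence $I$ is not an input of $\Recon$.
\end{enumerate}
The \emph{share size} is $\log|\Omega|$.
\end{defi}

For a \emph{$(t,r,n)$ scheme}, $\Delta$ consists of the sets of size at most $t$ and $\cA$ of the sets of size $r$. Larger sets reconstruct by discarding shares. This is the definition of \cite{Con25}, and $(k-1,k,n)$ is the exact threshold case. A \emph{monotone access structure} is a nonempty family $\Gamma$ of nonempty sets that is closed under taking supersets. A scheme for $\Gamma$ has $\cA=\Gamma$ and $\Delta=2^{[n]}\setminus\Gamma$.

We will combine schemes in the following way.

\begin{claim}\label{clm:hint}
Let $z$ be $\Delta$-uniform, and let the \emph{hint} $b$ be a random variable that may depend on $z$. Let $z'$ be a sharing of $b$, made with fresh randomness, in a fully anonymous scheme for $(\Delta,\cA)$. Then $((z_i,z'_i))_{i\in[n]}$ is $\Delta$-uniform, and every set in $\cA$ recovers $b$ anonymously.
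\end{claim}
\begin{proof}
For $Y\in\Delta$, the vector $z'_Y$ is uniform conditioned on any value of $(z,b)$. To recover $b$, apply $\Recon$ to the second components.
\end{proof}

\subsection{Previous work}

\paragraph{Reed--Solomon codes against insdel errors.}
The half-Singleton bound \cite{CGHL23} limits a linear code of dimension $k\le(n+1)/2$ to $n-2k+1$ insdel errors. Con, Shpilka and Tamo \cite{CST23} showed that RS codes attain it. The main theorem of \cite{Con25} shows that they still do so when the adversary may also permute.

\begin{thm}[\cite{Con25}]\label{thm:con}
For $k\ge2$, $n\ge 2k-1$ and every prime $q\ge 200\big(\binom{n}{2k-1}(2k)!\big)^2$, some $[n,k]$ RS code over $\Fq$ is robust against the $(n-2k+1)$-permutation-insdel adversary.
\end{thm}

Zhang, Sun, Zhang and Ge \cite{ZSZG26} reduced the field size to $n^{O_{R,\varepsilon}(1)}$ for $k=Rn$, at the price of correcting $\varepsilon n$ fewer errors. They also proved an alphabet lower bound by comparing histograms, a viewpoint developed in \cite{KT18}. For $k=2$, explicit robust codes over fields of size $O(n^3)$ are known \cite{Con25,QZLL26}, and \cite{ZSZG26} gives an efficient decoder for the code used in \cite{Con25}.

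\paragraph{Anonymous secret-sharing.}
Early work \cite{SV88,PP92,BS97} asked only that reconstruction be anonymous. The threshold scheme of \cite{EBG24} gives each participant a random evaluation point. Its shares are not exactly independent, and it can fail when points collide. Bishop et al.\ \cite{BGI25} treat general access structures under several notions of anonymity, and prove exponential lower bounds on the share size.

In the perfect setting of Definition~\ref{def:fass}, Theorem~\ref{thm:con} yields a $(k-1,2k-1,n)$ scheme with shares of $\Theta(k\log n)$ bits, and \cite{ZSZG26} yields a $(k-1,2k-1+\varepsilon n,n)$ scheme with shares of $O_{R,\varepsilon}(\log n)$ bits. To our knowledge these are the best results for general $k$. Both are existence results, and neither comes with efficient reconstruction.

\subsection{Our results}

Our main theorem replaces $n-2k+1$ by $n-k$ when the goal is to recover the secret.

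\begin{restatable}{thm}{mainres}\label{thm:main}
Let $2\le k\le n\le q$, where $q$ is a prime power, and let $\alpha_1,\ldots,\alpha_n\in\Fq$ be distinct. Consider the code $\RS$ over $\F_{q^k}$. For $s\in\{0,1\}$, let $\cC_s$ be the set of codewords whose symbols span an $\Fq$-linear space of dimension congruent to $s$ modulo $2$. Then:
\begin{enumerate}
\item Any $k$ symbols of a codeword, in any order, span the same space as all $n$ symbols. The $(n-k)$-permutation-insdel adversary cannot confuse a word of $\cC_0$ with a word of $\cC_1$.
\item Each of $\cC_0$ and $\cC_1$ supports a $(k-1)$-wise uniform distribution, which can be sampled in expected time polynomial in $n$ and $\log q$.
\end{enumerate}
\end{restatable}

The value $n-k$ is best possible, since the second item gives words in $\cC_0$ and $\cC_1$ that agree on $k-1$ coordinates.

\begin{cor}\label{cor:bit}
For all $2\le k\le n$ and every prime power $q\ge n$, there is an explicit fully anonymous $(k-1,k,n)$ scheme for one bit with shares in $\Fq^k$. Reconstruction takes $O(k^3)$ operations in $\Fq$.
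\end{cor}
\begin{proof}
To share $s$, sample the distribution on $\cC_s$. To reconstruct, write the $k$ shares as the columns of a matrix over $\Fq$ and output its rank modulo $2$.
\end{proof}

\begin{remark}
Some departure from the usual form of Shamir's scheme is needed. Con \cite{Con25} left open whether the value $f(0)$ alone can always be recovered from fewer than $2k-1$ unlabeled evaluations. Proposition~\ref{prop:shamir} shows that it cannot when $n\ge 2k-1$.
\end{remark}

\paragraph{Short shares and general access structures.}
A different, nonconstructive argument handles all pairs of thresholds and all secret lengths.

\begin{restatable}{thm}{rampres}\label{thm:ramp}
For all $1\le t<r\le n$ and $\ell\ge1$, there is a fully anonymous $(t,r,n)$ scheme for $\ell$-bit secrets with share size at most
\[
\frac{\ell+O(r\log n)}{r-t}\;,
\]
where the implied constant is absolute.
\end{restatable}

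For the exact threshold $k$, this is $\ell+O(k\log n)$. For the thresholds $(k-1,2k-1)$ of \cite{Con25}, it is $\ell/k+O(\log n)$. Proposition~\ref{prop:lower} shows that the theorem is optimal up to a constant factor whenever $t\ge2$ and both $t/r$ and $r/n$ are bounded away from $1$.

The same argument applies beyond thresholds. Call a scheme \emph{uniform} if it satisfies Definition~\ref{def:fass} except that $\Recon$ also receives the sequence $I$.

\begin{restatable}{thm}{genres}\label{thm:general}
Let $\Gamma$ be a monotone access structure on $n\ge 2$ participants. If $\Gamma$ has a uniform scheme for one bit with share size $w$, then it has a fully anonymous scheme for $\ell$-bit secrets with share size $O(wn(\ell+n\log n))$. One can always take $w$ to be the number of minimal sets of $\Gamma$.
\end{restatable}

Every fully anonymous scheme is uniform. So, for one-bit secrets, perfect anonymous reconstruction costs at most a factor $O(n^2\log n)$ beyond what uniformity already costs.

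\paragraph{Explicit schemes.}
For exact thresholds, an explicit scheme comes within a factor $\log k$ of the additive term in Theorem~\ref{thm:ramp}.

\begin{restatable}{thm}{explres}\label{thm:explicit}
For all $2\le k\le n$ and $\ell\ge1$, there is an explicit fully anonymous $(k-1,k,n)$ scheme for $\ell$-bit secrets with share size $\ell+O(k\log k\log n)$. Its shares form a codeword of an $[n,k]$ RS code. Sharing takes expected time polynomial in $n$ and $\ell$, and reconstruction takes deterministic polynomial time.
\end{restatable}

\paragraph{Comparison with \cite{Con25} and \cite{ZSZG26}.}
\begin{enumerate}
\item \emph{Threshold.} We reconstruct from $k$ shares, in place of $2k-1$ or $2k-1+\varepsilon n$, and we allow every $k\le n$.
\item \emph{Field and evaluation points.} In Theorem~\ref{thm:main} the field can have fewer than $(2n)^k$ elements, and any points of the subfield work. Theorem~\ref{thm:con} needs about $n^{4k-2}$ elements when $n$ is much larger than $k$, and its points are chosen at random.
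\item \emph{Polynomial alphabets.} Theorem~\ref{thm:ramp} gives share domains of size $n^{O(1)}$ for $(k-1,2k-1,n)$ schemes, and of size $n^{O(1/\varepsilon)}$ for $(k-1,k+\varepsilon n,n)$ schemes, with secrets of $O(\log n)$ bits.
\item \emph{Size of the secret.} In \cite{Con25} the secret is as long as a share. Our exact threshold schemes have an additive overhead. Some overhead is unavoidable for $1<k<n$ \cite{PP92,BS97}.
\item \emph{What is recovered.} Theorem~\ref{thm:con} recovers the whole codeword of a linear code, and its error count is optimal for that task. We recover the secret. We do not improve the field size for the former task.
\end{enumerate}

\subsection{Summary and future directions}

Perfect fully anonymous schemes exist for every access structure, and for thresholds they can be explicit and efficient. The main question that we could not settle is the optimal share size at an exact threshold. For a one-bit secret and $3\le k\le n/2$, our upper bound is $k\log n+O(k)$ and our lower bound is $\log n-O(1)$. We do not know whether the factor $k$ is necessary.

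Two algorithmic questions also remain. We have no efficient version of Theorem~\ref{thm:ramp}. Moreover, our decoder for Theorem~\ref{thm:main} handles permutations and deletions, while the guarantee against insertions is only information-theoretic.

\section{An algebraic invariant}

We first explain why the standard scheme stops at $2k-1$ shares. We then describe the information that $k$ unlabeled shares do retain.

\subsection{The limit of the standard scheme}

\begin{prop}\label{prop:shamir}
Let $k\ge2$ and $n\ge2k-1$, and let $\alpha_1,\ldots,\alpha_n$ be distinct nonzero elements of a field. There are polynomials $f,f'$ of degree less than $k$ with $f(0)\ne f'(0)$, whose codewords $c,c'$ satisfy $c_I=c'_J$ for some distinct-element sequences $I,J$ of length $2k-2$.
\end{prop}
\begin{proof}
Let $u(X)=\prod_{i=k+1}^{2k-1}(X-\alpha_i)$, so that $u(0)\ne0$. By interpolation at $\alpha_1,\ldots,\alpha_k$, choose $f$ with $f(\alpha_k)=0$ and
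\[
f(\alpha_i)=f(\alpha_{i+1})+u(\alpha_{i+1})\qquad\text{for } i\in[k-1]\;.
\]
Put $f'=f+u$. Then $f'(\alpha_{i+1})=f(\alpha_i)$ for $i<k$, and $f'(\alpha_i)=f(\alpha_i)$ for $k<i\le2k-1$. Take $I=(1,\ldots,k-1,k+1,\ldots,2k-1)$ and $J=(2,\ldots,2k-1)$.
\end{proof}

\subsection{Evaluation points in a subfield}\label{sec:subfield}

Fix distinct $\alpha_1,\ldots,\alpha_n\in\Fq$ and put $\bfa_i=(1,\alpha_i,\ldots,\alpha_i^{k-1})^\top$. For a distinct-element sequence $I$ of length at most $k$, let $G_I$ be the matrix with columns $\bfa_{I_1},\bfa_{I_2},\ldots$. This is a Vandermonde matrix, so its top $|I|$ rows form an invertible matrix.

To a matrix $M\in\Fq^{L\times k}$ we attach the word
\[
c(M)=(M\bfa_1,\ldots,M\bfa_n)\in(\Fq^L)^n\;.
\]
Each row of $M$ lists the coefficients of a polynomial of degree less than $k$, and the $i$-th symbol of $c(M)$ lists the values of these $L$ polynomials at $\alpha_i$. Identify $\Fq^L$ with $\F_{q^L}$ by choosing a basis. Then $M\mapsto c(M)$ is a bijection onto $\RS$ over $\F_{q^L}$. Writing symbols as columns, we have $c(M)_I=MG_I$.

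\begin{claim}\label{clm:invariant}
If $I$ has length $k$, then $MG_I$ has the same column space as $M$, and its rows satisfy exactly the same linear relations as the rows of $M$.
\end{claim}
\begin{proof}
The matrix $G_I$ is invertible.
\end{proof}

Thus the missing identities act as an unknown invertible matrix. Sending information through a subspace in order to survive such a matrix is the idea behind the subspace codes of K\"otter and Kschischang \cite{KK08}. For secret-sharing we must also control what $k-1$ participants see.

\begin{lemma}\label{lem:drop}
Let $1\le d\le k$, let $M$ be uniform among the $k\times k$ matrices of rank $d$ over $\Fq$, and let $G\in\Fq^{k\times(k-1)}$ have rank $k-1$. Then $MG$ has rank $d-1$ with probability
\[
p_d=\frac{q^d-1}{q^k-1}\;,
\]
and has rank $d$ otherwise. Conditioned on its rank, $MG$ is uniform among the $k\times(k-1)$ matrices of that rank.
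\end{lemma}
\begin{proof}
The kernel of the map $x\mapsto xG$ on row vectors is a line. The rank drops by one if the row space of $M$ contains this line, and is unchanged otherwise. The row space is a uniform $d$-dimensional subspace of $\Fq^k$, so it contains a given nonzero vector with probability $p_d$.

The distribution of $M$ is invariant under multiplication by invertible matrices on either side. For every invertible $(k-1)\times(k-1)$ matrix $B$, both $G$ and $GB$ have full column rank, so $GB=CG$ for some invertible $C$. Hence $MGB=(MC)G$ is distributed as $MG$. The distribution of $MG$ is therefore also invariant under multiplication by invertible matrices on either side. These operations act transitively on the matrices of each rank.
\end{proof}

\section{RS codes against the $(n-k)$-permutation-insdel adversary}

We now construct the two distributions of Theorem~\ref{thm:main}. They are a matrix analogue of the uniform distributions on binary strings of even and of odd weight, with rank in place of weight.

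For $0\le d\le k$, let $P_d$ be the probability that a uniform $k\times(k-1)$ matrix over $\Fq$ has rank $d$. In particular $P_k=0$. Choosing the row space and then the matrix shows that there are $\binom{k-1}{d}_q\prod_{i=0}^{d-1}(q^k-q^i)$ matrices of rank $d$, where $\binom{\cdot}{\cdot}_q$ is the Gaussian binomial coefficient. Therefore
\begin{equation}\label{eq:ratio}
P_d=P_{d-1}\cdot\frac{(q^{k-d}-1)(q^k-q^{d-1})}{q^d-1}\qquad\text{for }1\le d\le k\;.
\end{equation}
Define $\theta_0=\theta_k=0$ and
\[
\theta_d=\frac{q^d}{q^k-q^{d-1}}\qquad\text{for }1\le d\le k-1\;.
\]
These numbers are probabilities, because $\theta_d\le q/(q^2-1)<1$.

\begin{cnst}\label{cnst:bit}
Given $s\in\{0,1\}$, draw a uniform matrix $R\in\Fq^{k\times(k-1)}$ and let $j=\rank R$. Choose $M\in\Fq^{k\times k}$ as follows.
\begin{enumerate}
\item If $j\not\equiv s\pmod 2$, draw $M$ uniformly among the matrices of rank $j+1$.
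\item If $j\equiv s\pmod 2$, then with probability $\theta_j$ draw $M$ uniformly among the matrices of rank $j$. Otherwise let $M=(R\mid 0)$, the matrix $R$ with a zero column appended.
\end{enumerate}
Output $c(M)$.
\end{cnst}

In all cases $\rank M\equiv s\pmod 2$. The values $\theta_j$ are chosen to make the next statement hold.

\begin{prop}\label{prop:uniform}
For each $s$, the output of Construction~\ref{cnst:bit} is $(k-1)$-wise uniform.
\end{prop}
\begin{proof}
Fix a distinct-element sequence $I$ of length $k-1$. We must show that $MG_I$ is uniform on $\Fq^{k\times(k-1)}$.

We claim that in every branch of the construction, $MG_I$ is uniform conditioned on its rank. When $M$ is freshly drawn, this is Lemma~\ref{lem:drop}. When $M=(R\mid0)$, the matrix $MG_I$ is $R$ times a fixed invertible matrix, and the choice of branch depended on $R$ only through its rank. It remains to prove that $\Pr[\rank MG_I=j]=P_j$ for $0\le j\le k-1$.

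Let $1\le d\le k$ with $d\equiv s\pmod 2$. By \eqref{eq:ratio},
\begin{equation}\label{eq:balance}
\theta_dP_d\,p_d=P_{d-1}\cdot\frac{q^k-q^d}{q^k-1}=P_{d-1}(1-p_d)\;,
\end{equation}
where both sides are zero for $d=k$. The matrix $M$ is freshly drawn with rank $d$ with probability $\omega_d=P_{d-1}+\theta_dP_d$. Equation \eqref{eq:balance} gives
\[
\omega_dp_d=P_{d-1}\qquad\text{and hence}\qquad\omega_d(1-p_d)=\theta_dP_d\;.
\]

Suppose that $j\not\equiv s$. Then $MG_I$ has rank $j$ exactly when $M$ is freshly drawn with rank $j+1$ and the rank drops. This has probability $\omega_{j+1}p_{j+1}=P_j$.

Suppose that $j\equiv s$. Then $MG_I$ has rank $j$ in two cases. Either $M$ is freshly drawn with rank $j$ and the rank does not drop, which has probability $\theta_jP_j$ (zero if $j=0$). Or $M=(R\mid0)$ with $\rank R=j$, which has probability $(1-\theta_j)P_j$. The total is again $P_j$.
\end{proof}

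The main theorem follows, and we repeat its statement.

\mainres*
\begin{proof}
Write a codeword as $c(M)$ with $M\in\Fq^{k\times k}$. All its symbols lie in the column space of $M$, and by Claim~\ref{clm:invariant} any $k$ of them span that space. So $c(M)\in\cC_s$ exactly when $\rank M\equiv s\pmod 2$. If the adversary confuses two codewords, then they have $k$ symbols in common by Claim~\ref{clm:confuse}. They then have the same span and lie in the same class. This proves the first item.

Construction~\ref{cnst:bit} outputs words of $\cC_s$, and it is $(k-1)$-wise uniform by Proposition~\ref{prop:uniform}. A uniform matrix of rank $d$ is the product of independent uniform $k\times d$ and $d\times k$ matrices of full rank. These factors, and the coin of rational bias $\theta_j$, can be sampled exactly by rejection in expected polynomial time.
\end{proof}

\section{Existence of schemes with short shares}

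In this section we prove Theorems~\ref{thm:ramp} and~\ref{thm:general}. Reconstruction will try every secret and every assignment of identities. A wrong secret rarely passes this test, and we show that these rare events can be removed entirely without disturbing uniformity.

\subsection{Avoiding a sparse set}

Put $K(\Delta)=\sum_{Y\in\Delta}2^{|Y|}$. The following lemma uses the Efron--Stein decomposition \cite{ES81}. Repairing an almost uniform distribution by low-degree terms is a known technique, and closely related statements appear in \cite{AGM03,AH11,OZ18}. We give a proof of the form that we need.

\begin{lemma}\label{lem:avoid}
Let $B\subseteq\Sigma^n$, where $\Sigma$ is finite. Suppose that for a uniform $b\in\Sigma^n$,
\[
\Pr[\,b\in B\mid b_Y=v\,]\le\frac1{2K(\Delta)}\qquad\text{for all }Y\in\Delta\text{ and }v\in\Sigma^Y\;.
\]
Then there is a $\Delta$-uniform distribution on $\Sigma^n$ whose support is disjoint from $B$.
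\end{lemma}
\begin{proof}
For a real function $F$ on $\Sigma^n$, let $E_YF$ be its conditional expectation given the coordinates in $Y$, under the uniform measure. We have $E_YE_Z=E_{Y\cap Z}$. Define
\[
D_U=\sum_{Z\subseteq U}(-1)^{|U\setminus Z|}E_Z\;,\qquad \Lambda=\sum_{U\in\Delta}D_U\;.
\]
If $U\subseteq Y$, then $E_YD_U=D_U$. If some $i\in U$ lies outside $Y$, then the terms $Z$ and $Z\cup\{i\}$ cancel, and $E_YD_U=0$. Since $\sum_{U\subseteq Y}D_U=E_Y$ by M\"obius inversion, we get
\begin{equation}\label{eq:proj}
E_Y\Lambda=E_Y\qquad\text{for all }Y\in\Delta\;.
\end{equation}

Define $TF=\Lambda(1_BF)$, where $1_B$ is the indicator of $B$. The operator $\Lambda$ is a signed sum of $K(\Delta)$ operators $E_Z$ with $Z\in\Delta$. By assumption, each of them satisfies $\|E_Z(1_BF)\|_\infty\le\|F\|_\infty/(2K(\Delta))$. Hence $\|TF\|_\infty\le\frac12\|F\|_\infty$.

The series $F=\sum_{j\ge0}T^j1$ therefore converges. It satisfies $F=1+TF$ and $\|F-1\|_\infty\le1$, so $F\ge0$. The function $\varphi=F-1_BF$ is nonnegative and vanishes on $B$. For $Y\in\Delta$, equation \eqref{eq:proj} gives
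\[
E_Y\varphi=1+E_Y\Lambda(1_BF)-E_Y(1_BF)=1\;.
\]
Thus $\varphi$ is the density of a $\Delta$-uniform distribution.
\end{proof}

\subsection{A sufficient condition}

We start from a distribution in which the shares of every set in $\cA$ satisfy some checks. The secret will be the unique way of combining two coordinates of the shares so that the checks hold.

\begin{prop}\label{prop:sufficient}
Let $h\ge1$, let $W$ and $S$ be finite sets, and let $\gamma_1,\ldots,\gamma_n\colon S\to\F_Q$ be functions. Let $\mu$ be a $\Delta$-uniform distribution of vectors $((y_i,x_i))_{i\in[n]}\in(\F_Q\times W)^n$. Assume the following.
\begin{enumerate}
\item[(a)] $|A\setminus Y|\ge2h-1$ for all $A\in\cA$ and $Y\in\Delta$.
\item[(b)] For all $A\in\cA$ and $H\subseteq A$ with $|H|=h$, the values $x_A$ and $y_{A\setminus H}$ determine $y_H$ on the support of $\mu$.
\item[(c)] For distinct $s,s'\in S$, fewer than $h$ indices $i$ satisfy $\gamma_i(s)\in\{\gamma_1(s'),\ldots,\gamma_n(s')\}$.
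\item[(d)] $Q^h\ge2K(\Delta)\cdot|\cA|\cdot|S|\cdot N$, where $N$ is an upper bound on the number of injections $A\to[n]$ for $A\in\cA$.
\end{enumerate}
Then there is a fully anonymous scheme for $(\Delta,\cA)$ with secret set $S$ and share domain $\F_Q^2\times W$.
\end{prop}
\begin{proof}
To share $s$, draw $(y,x)$ from $\mu$. Then draw $b\in\F_Q^n$ from a distribution to be specified, and give participant $i$ the triple
\[
(u_i,b_i,x_i)\;,\qquad\text{where } u_i=y_i-\gamma_i(s)b_i\;.
\]
Say that the triples of a set $A$ \emph{fit} $s'\in S$ if there are an injection $J\colon A\to[n]$ with $J(A)\in\cA$, and a point $(y',x')$ in the support of $\mu$, such that
\begin{equation}\label{eq:fit}
u_i+\gamma_{J(i)}(s')\,b_i=y'_{J(i)}\quad\text{and}\quad x_i=x'_{J(i)}\qquad\text{for all }i\in A\;.
\end{equation}
This property depends only on the multiset of triples. The function $\Recon$ outputs a secret that its input fits. The triples of any $A\in\cA$ fit $s$, by taking $J$ to be the identity.

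Fix $s$ and $(y,x)$. Let $B$ be the set of vectors $b$ for which the triples of some $A\in\cA$ fit some $s'\ne s$. We check the hypothesis of Lemma~\ref{lem:avoid}. Let $b$ be uniform, and condition on $b_Y$ for some $Y\in\Delta$. Fix $A$, $s'\ne s$ and $J$. The left side of the first equation in \eqref{eq:fit} equals
\[
y_i+\big(\gamma_{J(i)}(s')-\gamma_i(s)\big)b_i\;.
\]
By (a) and (c), there is a set $H\subseteq A\setminus Y$ of $h$ indices for which the coefficient of $b_i$ is nonzero. Condition also on all $b_i$ with $i\notin H$. The $h$ left sides indexed by $H$ are then uniform and independent. By (b), applied to $J(H)\subseteq J(A)$, at most one of their $Q^h$ joint values allows \eqref{eq:fit} to hold. A union bound over $A$, $s'$ and $J$, together with (d), shows that $\Pr[b\in B\mid b_Y]\le1/(2K(\Delta))$.

Draw $b$ from the distribution that Lemma~\ref{lem:avoid} gives for this set $B$. Then no set in $\cA$ fits a wrong secret, so reconstruction is always correct. For $Y\in\Delta$, the vector $(y_Y,x_Y)$ is uniform, and $b_Y$ is uniform conditioned on $(y,x)$. The map $(y_i,b_i)\mapsto(u_i,b_i)$ is a bijection, so the shares are $\Delta$-uniform.
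\end{proof}

\subsection{All pairs of thresholds}

We first obtain a scheme for short secrets.

\begin{prop}\label{prop:short}
For $1\le t<r\le n$, there is a fully anonymous $(t,r,n)$ scheme with at least $n^{4r}$ secrets and share size $O\big(\frac{r}{r-t}\log n\big)$.
\end{prop}
\begin{proof}
Let $h=\lceil(r-t)/2\rceil$, and let $q$ be the least power of two with $q^h\ge(3n)^{4r}$. Then $q\ge n$ and $\log q=O(\frac r{r-t}\log n)$. Put $Q=q^2$, and identify $\F_Q$ with $\Fq^2$ as a set.

We apply Proposition~\ref{prop:sufficient} with $W$ a single point, and with $\mu$ uniform on an $[n,t]$ RS code over $\F_Q$. This distribution is $t$-wise uniform. Condition (a) holds because $r-t\ge2h-1$, and (b) holds because $r-h\ge t$.

Let $S$ be the set of the $q^h$ polynomials over $\Fq$ of degree less than $h$. Fix distinct $\beta_1,\ldots,\beta_n\in\Fq$, and put $\gamma_i(s)=(\beta_i,s(\beta_i))$. An equality $\gamma_i(s)=\gamma_j(s')$ forces $i=j$ and $s(\beta_i)=s'(\beta_i)$, which gives (c).

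Finally, $K(\Delta)\le(2n+1)^t\le(3n)^{r-1}$ and $|\cA|\le n^r$, and we may take $N=n^r$. Hence $2K(\Delta)|\cA|N\le(3n)^{4r}\le q^h=Q^h/|S|$, which is (d). The share size is $4\log q$.
\end{proof}

Long secrets are shared by the usual packed form of Shamir's scheme \cite{BM84,FY92}, with a short hint that restores the identities. The hint is a hash, much as in list decoding with side information \cite{Gur03}.

\rampres*
\begin{proof}
Let $q$ be the power of two with $n^2/2<q\le n^2$. Then $q\ge n$ and $q>\binom n2$. We use the notation of Section~\ref{sec:subfield} with $r$ in place of $k$. Put $m=\lceil\ell/((r-t)\log q)\rceil$, and encode the secret as an $m\times(r-t)$ matrix over $\Fq$. Let $M\in\Fq^{m\times r}$ consist of $t$ uniform columns followed by the secret, and let $z=c(M)$. The word $z$ is $t$-wise uniform, since the top $t$ rows of $G_I$ form an invertible matrix when $|I|=t$.

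For every subspace $V\subseteq\Fq^m$ of dimension at most $r$, fix in advance an injective linear map $\iota_V\colon V\to\Fq^r$. Now let $V$ be the column space of $M$. The dealer chooses $\rho\in\Fq^r$ such that the functional $\phi(v)=\rho^\top\iota_V(v)$ satisfies $\phi(z_i)\ne\phi(z_j)$ whenever $z_i\ne z_j$. Such a $\rho$ exists, because each of the fewer than $q$ pairs excludes at most a $1/q$ fraction of the choices. By linearity, there is a polynomial $p$ of degree less than $r$ with $\phi(z_i)=p(\alpha_i)$ for all $i$.

The hint $(\rho,p)$ takes at most $q^{2r}\le n^{4r}$ values. Share it by Proposition~\ref{prop:short} and append the result to $z$. By Claim~\ref{clm:hint}, the combined shares are $t$-wise uniform.

Given $r$ shares, with first components $v_1,\ldots,v_r$, recover the hint and compute $V$ as the span of the $v_j$ (Claim~\ref{clm:invariant}). This determines $\phi$. Find a distinct-element sequence $J$ with $p(\alpha_{J_j})=\phi(v_j)$ for all $j\in[r]$. The true identities form one such sequence. For any such sequence, the choice of $\rho$ implies $z_{J_j}=v_j$. Hence $M=(v_1\mid\cdots\mid v_r)\,G_J^{-1}$, and the secret is recovered.

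The first component of a share has $m\log q\le\ell/(r-t)+2\log n$ bits. The second has $O(\frac r{r-t}\log n)$ bits.
\end{proof}

The following lower bound complements the theorem. Its first term is the standard one for ramp schemes, and its second term comes from comparing histograms, in the spirit of \cite{KT18,ZSZG26}.

\begin{prop}\label{prop:lower}
Every fully anonymous $(t,r,n)$ scheme with $t\ge2$ and $|S|\ge2$ satisfies
\[
|\Omega|\ge\max\left\{|S|^{1/(r-t)},\ \frac{2(n-r+1)^2}{n}\right\}\;.
\]
\end{prop}
\begin{proof}
Fix values for the first $t$ shares. They are possible under every secret, and the next $r-t$ shares then determine the secret. So $|\Omega|^{r-t}\ge|S|$.

Next, take independent sharings of two different secrets. Let $X_a$ and $X'_a$ count the occurrences of $a\in\Omega$ in them. The sharings cannot have $r$ symbols in common, so $\sum_a\min(X_a,X'_a)\le r-1$. Equivalently, $\sum_a|X_a-X'_a|\ge2(n-r+1)$. By $2$-wise uniformity, $X_a$ and $X'_a$ have the same mean, and each has variance at most $n/|\Omega|$. Hence $\mathbb{E}|X_a-X'_a|\le\sqrt{2n/|\Omega|}$. Summing over $a$ gives $2(n-r+1)\le\sqrt{2n|\Omega|}$.
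\end{proof}

\subsection{General access structures}

\genres*
\begin{proof}
Let $\Omega_0$ be the share domain of the uniform scheme, so that $w=\log|\Omega_0|\ge1$. Put $\tau=\ell+\lceil\log(2\cdot6^n\,n!)\rceil$ and $Q=2^\tau$.

Define $\mu$ as follows. Draw a uniform $y\in\F_Q^n$, and share each of its $n\tau$ bits independently with the uniform scheme. Let $x_i\in W=\Omega_0^{n\tau}$ collect the shares of participant $i$. For an unauthorized set $Y$, the vector $x_Y$ is uniform conditioned on $y$. So $\mu$ is $\Delta$-uniform.

Apply Proposition~\ref{prop:sufficient} with $h=1$, with $S$ any set of $2^\ell$ elements of $\F_Q$, and with $\gamma_i(s)=s$ for all $i$. Condition (a) holds because an authorized set is never contained in an unauthorized one. Condition (b) holds because $x_A$ determines all of $y$ for $A\in\Gamma$. Condition (c) is immediate. Condition (d) follows from $K(\Delta)\le3^n$, $|\Gamma|\le2^n$ and $N=n!$. The share size is $2\tau+wn\tau=O(wn(\ell+n\log n))$.

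For the last assertion, we use the familiar scheme with one coordinate for each minimal set $A$ of $\Gamma$. In that coordinate, the members of $A$ receive uniform bits subject to their sum modulo $2$ being the secret, and all other participants receive independent uniform bits. An unauthorized set misses a member of each minimal set, so its shares are uniform. An authorized set contains some minimal set, and can reconstruct when it knows the identities.
\end{proof}

\section{Explicit constructions}

Running Corollary~\ref{cor:bit} once for every bit of the secret would cost about $k\log n$ bits of share per bit. We avoid this by reducing long secrets to short hints.

The reduction uses the second half of Claim~\ref{clm:invariant}: any $k$ participants see all linear relations among the dealer's polynomials. A polynomial that depends on the earlier ones gives them an equation on the secret. A polynomial that does not depend on the earlier ones is treated like an erasure on a channel with feedback, and the dealer tries again. There can be at most $k$ such erasures in total.

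Throughout, $2\le k\le n\le q$. The \emph{top coefficient} of a polynomial of degree less than $k$ is its coefficient of $X^{k-1}$, which may be zero.

\begin{cnst}\label{cnst:stream}
Given $a=(a_1,\ldots,a_m)\in\Fq^m$, build a list of polynomials of degree less than $k$ in $m$ stages. In stage $i$, for $e=1,2,\ldots$, append a fresh uniform polynomial $f_{i,e}$ with top coefficient $a_i^e$. End the stage as soon as the appended polynomial lies in the span of all polynomials before it in the list, and let $e_i$ be the final value of $e$.

After stage $m$, append uniform polynomials until the list has length $m+k$. Let $M\in\Fq^{(m+k)\times k}$ have these polynomials as its rows, and output $c(M)$.
\end{cnst}

Every polynomial $f_{i,e}$ with $e<e_i$ increases the dimension of the span. Hence
\begin{equation}\label{eq:budget}
\sum_{i=1}^m(e_i-1)\le k\;,
\end{equation}
so the stages terminate and use at most $m+k$ polynomials.

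\begin{prop}\label{prop:reduce}
Suppose that there is a fully anonymous $(k-1,k,n)$ scheme with shares in $\Fq^L$ and at least $\min\{2^k,(k+1)^m\}$ secrets. Then there is one with shares in $\Fq^{L+m+k}$ and secret set $\Fq^m$. The additional running time is polynomial in $n$, $m$ and $q$.
\end{prop}
\begin{proof}
Apply Construction~\ref{cnst:stream} to the secret $a$. Conditioned on the previous rows, each row of $M$ has uniform coefficients of $1,X,\ldots,X^{k-2}$, independent of its top coefficient. Its values at any $k-1$ evaluation points are therefore uniform, conditioned on the previous rows. It follows that $c(M)$ is $(k-1)$-wise uniform.

The polynomials $f_{j,e}$ with $e<e_j$ are linearly independent, and for each $i$ there is a unique expression
\[
f_{i,e_i}=\sum_{j=1}^{i}\ \sum_{e=1}^{e_j-1}\lambda^{(i)}_{j,e}\,f_{j,e}\;.
\]
Comparing top coefficients shows that $a_i$ is a root of
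\[
\psi_i(X)=X^{e_i}-\sum_{e=1}^{e_i-1}\lambda^{(i)}_{i,e}X^e-\sum_{j=1}^{i-1}\ \sum_{e=1}^{e_j-1}\lambda^{(i)}_{j,e}\,a_j^e\;.
\]
This polynomial is monic of degree $e_i$. Fix an ordering of $\Fq$, and let $b_i\in\{0,\ldots,e_i-1\}$ be the number of distinct roots of $\psi_i$ that precede $a_i$. The hint is the integer
\[
b=\sum_{i=1}^m b_i\prod_{j<i}e_j<\prod_{i=1}^me_i\le\min\{2^k,(k+1)^m\}\;.
\]
The last inequality follows from \eqref{eq:budget}, using $e_i\le2^{e_i-1}$ and $e_i\le k+1$. Share $b$ with the given scheme and append the result to $c(M)$. By Claim~\ref{clm:hint}, the combined shares are $(k-1)$-wise uniform, and any $k$ of them reveal $b$.

The first components of $k$ shares form a matrix $MG_I$ with $I$ unknown. By Claim~\ref{clm:invariant}, its rows satisfy the same linear relations as those of $M$. The first $m$ rows that depend on their predecessors mark the ends of the $m$ stages. So Gaussian elimination finds all $e_i$ and all $\lambda^{(i)}_{j,e}$. The digits $b_i$ are then read off from $b$. For $i=1,\ldots,m$ in turn, the values $a_1,\ldots,a_{i-1}$ determine $\psi_i$, and $b_i$ selects $a_i$ among its roots. The roots can be found by searching $\Fq$.
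\end{proof}

\explres*
\begin{proof}
Let $q$ be the least power of two with $q\ge(n+1)^2$, so that $\log q=O(\log n)$ and $q\ge(k+1)^2$. Start with $\lceil\log(k+1)\rceil$ independent copies of the scheme of Corollary~\ref{cor:bit}. Together they have at least $k+1$ secrets, and a share consists of $k\lceil\log(k+1)\rceil$ elements of $\Fq$.

Apply Proposition~\ref{prop:reduce} successively with $m=1,2,4,\ldots,2^{\lceil\log k\rceil}$. The first application needs at most $k+1$ secrets. For each later one, the previous scheme has $q^{m/2}\ge(k+1)^m$ secrets, as required. The resulting scheme has at least $q^k\ge2^k$ secrets, and the number of field elements in a share is
\[
k\lceil\log(k+1)\rceil+\sum_{j=0}^{\lceil\log k\rceil}(2^j+k)=O(k\log k)\;.
\]
One more application, with $m=\lceil\ell/\log q\rceil$, gives a scheme for $\ell$-bit secrets. Its share size is $(m+O(k\log k))\log q=\ell+O(k\log k\log n)$.

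Each coordinate of the shares is the evaluation at $\alpha_1,\ldots,\alpha_n$ of a polynomial over $\Fq$ of degree less than $k$. The shares therefore form an RS codeword over an extension of $\Fq$, as in Section~\ref{sec:subfield}. The running times follow from Theorem~\ref{thm:main}, Corollary~\ref{cor:bit} and Proposition~\ref{prop:reduce}, since $q=O(n^2)$.
\end{proof}

\end{document}
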